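\documentclass[]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\hyp{\mathbb{H}^2}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\tree{\mathbf{T}}
\def\mcg{\mathcal{MCG}}
\def\SL{\mathrm{SL}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\newcommand{\heading}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof of #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{An area series on the one holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of McShane's arctangent identity for a one holed
torus. Each Markoff triple of geodesics determines a hyperbolic triangle.
The areas of these triangles add up to $\pi$, and the identity is this sum
with its terms regrouped. The proof uses two trace relations and plane
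trigonometry. It needs no deformation of the surface, no count of geodesics
and no Birman--Series theorem.
\end{abstract}

\noindent{\bf Conventions:}
\begin{enumerate}
\item A {\em simple geodesic} is a simple closed geodesic other than the
boundary. It is unoriented unless we say otherwise.
\item A simple geodesic $\gamma$ has length $l_\gamma$, and
$s_\gamma:=\sinh(l_\gamma/2)$.
\item The boundary $\delta$ has length $l_\delta$, and
$k:=\cosh(l_\delta/4)$. A cusp is allowed, with $l_\delta=0$.
\end{enumerate}

\section{Introduction}

Let $M$ be a hyperbolic {\em one holed torus} with geodesic boundary
$\delta$. Call two simple geodesics on $M$ {\em neighbours} if they cross
exactly once, and call a set of three mutual neighbours a {\em Markoff
triple}, or just a triple. The triples are the vertices of a trivalent tree
$\tree$ whose edges are the pairs of neighbours.

\heading{Two earlier proofs}

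McShane \cite{length} discovered the identity
$$\sum_\gamma\arctan(k/s_\gamma)=\frac{3\pi}{2},$$
where $\gamma$ runs over the simple geodesics.

\noindent{\bf By variation:} The proof in \cite{length} (see also
\cite{variation}) starts from the divergent series of angles between
neighbours. Wolpert's formula and a count of simple geodesics show that its
term by term derivative converges absolutely to $0$. Hence the sum above is
constant on Teichm\"uller space, and the constant is found by an asymptotic
analysis as a geodesic is pinched.

\noindent{\bf By gaps:} Tan, Wong and Zhang \cite{twz} apply their identity
for cone surfaces to the quotient of $M$ by the elliptic involution. This
requires a classification of the gaps between simple geodesic rays and an
extension of the Birman--Series theorem. They obtain the finer statement
that each nonzero class of $H_1(M,\ZZ/2)$ contributes $\pi/2$, which for a
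cusp is due to McShane \cite{weierstrass}.

\heading{A convergent series}

For each triple $v=\{\alpha,\beta,\gamma\}$ there is a hyperbolic triangle
$\Delta_v$ with sides $l_\alpha/2,l_\beta/2,l_\gamma/2$ (section 3). We sum
the {\em areas} of these triangles instead of their angles. All terms are
positive, so they may be grouped in any way.

\noindent{\em Step one:} the triangles that have a side labelled $\gamma$
tile a single triangle with two ideal vertices. This gives (section 4):

\begin{lemma}\label{fan}
For every simple geodesic $\gamma$,
$$\sum_{v\ni\gamma}\area\Delta_v=2\arctan(k/s_\gamma).$$
\end{lemma}

\noindent{\em Step two:} written as angle defects, the areas telescope over
$\tree$. This gives (section 5):

\begin{lemma}\label{total}
The sum over all triples is
$$\sum_v\area\Delta_v=\pi.$$
\end{lemma}

The usual difficulty with such a sum is the boundary term. Here it has a
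sign, which yields the inequality $\le\pi$ at once. By Lemma \ref{fan}, that
inequality is itself the estimate needed to show that the boundary term
tends to zero.

\heading{Statement of results}

The two lemmas give the identity in its finer form.

\begin{theorem}\label{identity}
On every hyperbolic one holed torus,
$$\sum_\gamma\arctan\left(\frac{\cosh(l_\delta/4)}{\sinh(l_\gamma/2)}\right)
=\frac{3\pi}{2},$$
the sum being over all simple geodesics. Those in any one nonzero class of
$H_1(M,\ZZ/2)$ contribute exactly $\pi/2$.
\end{theorem}

The proof is complete at the end of section 5. The variational statement on
which \cite{length} rests, called the main theorem there, is no longer needed
for the identity. It follows quickly from the same lemmas, and we prove it
in section 6. Let $\mcg$ be the orientation preserving mapping class group,
and write $\alpha\vee\beta$ for the signed angle from an oriented geodesic
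$\alpha$ to an oriented neighbour $\beta$.

\begin{theorem}\label{var}
Let $\alpha,\beta$ be oriented neighbours with $\alpha\vee\beta>0$, and let
$t(\mu)$ be the Fenchel--Nielsen twist field of a simple geodesic $\mu$. At
every point of Teichm\"uller space, the series
$$\sum_{g\in\mcg}d\bigl(g(\alpha)\vee g(\beta)\bigr).t(\mu)$$
is absolutely convergent with sum $0$.
\end{theorem}

\heading{Generalizations}

The proof of Theorem \ref{identity} applies to any positive numbers
$l_\gamma$ that satisfy the relations (\ref{vertex}) and (\ref{edge}) below
with some constant $k>0$. Discreteness of the holonomy plays no part. The
value $k=\cos(\phi/4)$ gives the formula of \cite{twz} for a torus with cone
angle $\phi<2\pi$.

\medskip\noindent{\bf Note.} The triangles $\Delta_v$, the sine formula
(\ref{sine}) and the picture in section 4 all occur in \cite{length}; what we
use of them is proved here. Summation over $\tree$ is Bowditch's method
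\cite{bowditch}. The closest argument we know is the second proof of Hu, Tan
and Zhang \cite{htz} for a different identity. They share a defect at each
vertex among its three curves, and control the boundary term by growth
estimates for traces. Related sums over $\tree$ are treated by Kalinin
\cite{kalinin} and O'Sullivan \cite{osullivan}. McShane's lecture
\cite{lecture} on angles and coboundaries lists discrete line integrals among
the ways to prove identities. We have seen only its opening part, and claim
no priority for summing angles over the tree. What we have not found
elsewhere is the use of area as the defect, and the resulting convergence
argument of section 5.

\section{Markoff triples}

We use two classical facts about $M$; see \cite{bowditch,goldman,htz}.

\medskip\noindent{\bf Topology:} Taking homology classes identifies the
simple geodesics with the primitive vectors of $H_1(M,\ZZ)\cong\ZZ^2$ up to
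sign. Two are neighbours exactly when their classes form a basis. A pair of
neighbours $\alpha,\beta$ therefore lies in exactly two triples, completed by
the classes $[\alpha]\pm[\beta]$. Joining these two triples by an edge
produces the trivalent tree $\tree$ dual to the Farey tessellation.

\medskip\noindent{\bf Traces:} The holonomy of $M$ lifts to $\SL(\RR)$, and
the trace along $\gamma$ is $\pm2\cosh(l_\gamma/2)$. Neighbours $\alpha,\beta$
are represented by generators $A,B$ with
$\tr[A,B]=-2\cosh(l_\delta/2)=2-4k^2$. The curves $\gamma,\gamma'$ completing
them to triples are represented by $AB$ and $AB^{-1}$. The traces
$x,y,z,z'$ of $A,B,AB,AB^{-1}$ satisfy
$$x^2+y^2+z^2-xyz=\tr[A,B]+2,\qquad z+z'=xy,$$
and the first relation also holds with $z'$ in place of $z$.

\medskip
Choose the signs of $A,B$ so that $x,y>0$. Since $\tr[A,B]+2\le0$, the first
relation forces $z,z'>0$. Writing $a,b,c,c'$ for the half lengths of
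$\alpha,\beta,\gamma,\gamma'$, the two relations become
\begin{gather}
(\cosh a\cosh b-\cosh c)^2+k^2=(\sinh a\sinh b)^2,\label{vertex}\\
\cosh c+\cosh c'=2\cosh a\cosh b.\label{edge}
\end{gather}

\section{Angles}

Keep this notation, and let $e=\{\alpha,\beta\}$ be the edge joining
$v=\{\alpha,\beta,\gamma\}$ to $v'=\{\alpha,\beta,\gamma'\}$. By
(\ref{vertex}) there is a unique $\theta=\theta(v,e)\in(0,\pi)$ with
\begin{align}
s_\alpha s_\beta\cos\theta&=\cosh a\cosh b-\cosh c,\label{cosine}\\
s_\alpha s_\beta\sin\theta&=k.\label{sine}
\end{align}
Equation (\ref{cosine}) is the hyperbolic cosine rule. It says that the
triangle with sides $a,b$ enclosing the angle $\theta$ has third side $c$.
Thus $\Delta_v$ exists and is nondegenerate, and its angles are the
$\theta(v,e)$ for the three edges $e$ at $v$.

By (\ref{edge}), replacing $c$ with $c'$ changes the sign of the right side
of (\ref{cosine}). So adjacent triples have supplementary angles:
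\begin{equation}\label{supp}
\theta(v,e)+\theta(v',e)=\pi.
\end{equation}

\section{The triangles around a geodesic}

\pf{Lemma \ref{fan}}
Fix a neighbour $\gamma_0$ of $\gamma$. The neighbours of $\gamma$ are the
curves $\gamma_n$ with classes $\pm([\gamma_0]+n[\gamma])$, and the triples
containing $\gamma$ are $v_n=\{\gamma,\gamma_n,\gamma_{n+1}\}$, for $n\in\ZZ$.

Draw $\Delta_{v_0}$ in $\hyp$ as $op_0p_1$, where the sides $op_0$, $op_1$,
$p_0p_1$ belong to $\gamma_0$, $\gamma_1$, $\gamma$ respectively. Extend
$p_0,p_1$ to a sequence $(p_n)_{n\in\ZZ}$ of equally spaced points on a
geodesic line $L$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=2.8]
\draw[gray] (1,0) arc (0:180:1);
\draw[thick] (-1,0)--(1,0)--(0,.7)--cycle;
\foreach \x in {-.98,-.95,-.86,-.64,-.2,.34,.72,.9,.96}
  \draw (0,.7)--(\x,0);
\draw[dashed] (0,.7)--(0,0);
\node[above] at (0,.7) {$o$};
\node[below] at (0,0) {$f$};
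\node[below] at (-.64,0) {$p_{-1}$};
\node[below] at (-.2,0) {$p_0$};
\node[below] at (.34,0) {$p_1$};
\node[below] at (.72,0) {$p_2$};
\node[right] at (1,0) {$L$};
\end{tikzpicture}
\caption{The triangles $\Delta_{v_n}$ in the Klein model.}
\end{figure}

Then $op_np_{n+1}$ is a copy of $\Delta_{v_n}$ for every $n$, with
$|op_n|=l_{\gamma_n}/2$. Indeed, the two drawn triangles on either side of
$op_n$ share that side, have bases of length $l_\gamma/2$, and have
supplementary angles at $p_n$. By (\ref{supp}), $\Delta_{v_{n-1}}$ and
$\Delta_{v_n}$ are related in the same way. The claim follows by
side-angle-side and induction in both directions.

These triangles tile the triangle whose vertices are $o$ and the two ideal
endpoints of $L$. Let $f$ be the foot of the perpendicular from $o$ to $L$,
and put $h=|of|$. The sine rule in $ofp_0$ and (\ref{sine}) give
$$\sinh h=s_{\gamma_0}\sin\theta(v_0,\{\gamma,\gamma_0\})=k/s_\gamma.$$
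The large triangle has angles $0,0,2\Pi$, where $\Pi$ is the angle of
parallelism, $\cot\Pi=\sinh h$. Its area is
$\pi-2\Pi=2\arctan(k/s_\gamma)$. \done

\section{Summation over the tree}

\pf{Lemma \ref{total}}
Choose any vertex $r$ of $\tree$ as a root. For an edge $e$, put
$\theta_e=\theta(v,e)$, where $v$ is the end of $e$ nearer to $r$. A vertex
$v\ne r$ has one edge $e$ leading towards the root and two edges $e',e''$
leading away. By (\ref{supp}) the angles of $\Delta_v$ are $\pi-\theta_e$,
$\theta_{e'}$, $\theta_{e''}$, so
\begin{equation}\label{defect}
\area\Delta_v=\theta_e-\theta_{e'}-\theta_{e''}.
\end{equation}
Let $E_n$ be the set of edges joining distance $n$ from $r$ to distance
$n+1$. Since $\area\Delta_r=\pi-\sum_{e\in E_0}\theta_e$, adding up
(\ref{defect}) gives
\begin{equation}\label{ball}
\sum_{d(r,v)\le n}\area\Delta_v=\pi-\sum_{e\in E_n}\theta_e.
\end{equation}
It suffices to prove that $\sum_e\theta_e<\infty$, for then the last sum
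tends to $0$.

By (\ref{ball}) the total area is at most $\pi$. Each triple contains three
curves, so Lemma \ref{fan} gives
$\sum_\gamma\arctan(k/s_\gamma)\le3\pi/2$. Hence $k/s_\gamma\le1$ for all but
finitely many $\gamma$. As $u\le2\arctan u$ on $[0,1]$, we get
\begin{equation}\label{summable}
S:=\sum_\gamma\frac1{s_\gamma}<\infty.
\end{equation}
An edge is a pair of curves, so (\ref{sine}) gives
$$\sum_e\sin\theta_e=\sum_{e=\{\alpha,\beta\}}\frac{k}{s_\alpha s_\beta}
\le kS^2.$$
Finally, (\ref{defect}) shows that $\theta_e$ decreases as $e$ moves away
from the root. So every $\theta_e$ is at most the largest angle $\Theta<\pi$
of $\Delta_r$. By concavity of the sine,
$\theta_e\le(\Theta/\sin\Theta)\sin\theta_e$, and therefore
$\sum_e\theta_e<\infty$. \done

\pf{Theorem \ref{identity}}
Any two members of a triple form a basis of $H_1(M,\ZZ)$. So each triple has
exactly one member in each of the three nonzero classes $W$ of
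$H_1(M,\ZZ/2)$. By Lemmas \ref{fan} and \ref{total},
$$\sum_{\gamma\in W}2\arctan(k/s_\gamma)
=\sum_{\gamma\in W}\sum_{v\ni\gamma}\area\Delta_v
=\sum_v\area\Delta_v=\pi.$$
Divide by $2$ and add over the three classes. \done

\section{The variation of the angles}

A dot denotes the derivative along $t(\mu)$. The twist preserves $l_\mu$ and
$k$. For $\gamma\ne\mu$, Wolpert's formula \cite{wolpert} says that
$\dot l_\gamma$ is the sum of the cosines of the angles at which $\gamma$
crosses $\mu$. Each crossing traverses a fixed embedded collar of $\mu$. So at
a given point of Teichm\"uller space there is a constant $K$ with
\begin{equation}\label{lip}
|\dot l_\gamma|\le Kl_\gamma\quad\text{for all }\gamma.
\end{equation}

\pf{Theorem \ref{var}}
We first identify the terms of the series. Let $e=\{\alpha,\beta\}$ be any
edge, with its curves oriented so that $\varphi=\alpha\vee\beta>0$. We may
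take $A=\mathrm{diag}(\exp a,\exp(-a))$, and $B$ the conjugate of
$\mathrm{diag}(\exp b,\exp(-b))$ by the rotation of $\hyp$ through $\varphi$
about $i$. The diagonal entries of $B$ are $\cosh b\pm\sinh b\cos\varphi$, so
$$\tfrac12\tr AB=\cosh a\cosh b+s_\alpha s_\beta\cos\varphi.$$
By (\ref{cosine}) and (\ref{supp}), $\varphi$ is one of the functions
$\theta_e$, $\pi-\theta_e$ on Teichm\"uller space. These are smooth by
(\ref{cosine}).

The group $\mcg\cong\SL(\ZZ)$ acts simply transitively on the positive bases
of $H_1(M,\ZZ)$. Hence $e$ accounts for exactly four terms of the series,
those of the pairs $\pm(\alpha,\beta)$ and $\pm(\beta,-\alpha)$. Their angles
are $\varphi,\varphi,\pi-\varphi,\pi-\varphi$, so two of the terms equal
$\dot\theta_e$ and two equal $-\dot\theta_e$. It remains to show that
$\sum_e|\dot\theta_e|<\infty$.

By (\ref{summable}), all half lengths are at least some $\epsilon>0$. Since
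$\sum_e\theta_e<\infty$, all but finitely many edges have $\theta_e\le\pi/3$,
and so $\tan\theta_e\le2\sin\theta_e$. For these edges, the logarithmic
derivative of (\ref{sine}) and the bound (\ref{lip}) give
$$|\dot\theta_e|=\tan\theta_e\,\bigl|\dot a\coth a+\dot b\coth b\bigr|
\le2kK\coth\epsilon\;\frac{a+b}{s_\alpha s_\beta}.$$
Put $F(u)=u/\sinh u$ and $F(0)=1$, so that $F$ is decreasing on $[0,\infty)$.
In the notation of section 4,
$$\sum_e\frac{a+b}{s_\alpha s_\beta}
=\sum_\gamma\frac1{s_\gamma}\sum_{n\in\ZZ}F(|op_n|)
\le2S\sum_{j\ge0}F(j\epsilon)<\infty,$$
because $|op_n|\ge|fp_n|$ and the points $p_n$ are spaced at least $\epsilon$
apart along $L$. \done

\end{document}
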